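# Integral annular foams and tilting bundles on $\mathfrak{gl}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the category of annular $\mathfrak{gl}_N$ webs and foams over every commutative ring, for every $N$, and with no condition on orientations. Its Karoubi completion is the category of equivariant tilting bundles on the Lie algebra $\mathfrak{gl}_N$. Over the integers or a field, its bounded homotopy category is the equivariant derived category of coherent sheaves on $\mathfrak{gl}_N$. For positive webs and $N\to\infty$ we obtain a category of strict polynomial functors, which in characteristic zero recovers a theorem of Gorsky and Wedrich.

## 1. Introduction

The $\mathfrak{gl}_N$ skein algebra of the annulus is the ring of symmetric Laurent polynomials in $N$ variables over $\mathbb Z[q^{\pm1}]$. An essential circle with label $a$ corresponds to $e_a$, and reversing its orientation inverts the variables. Webs that wind positively around the core span the polynomial part, which becomes the ring of symmetric functions as $N\to\infty$.

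Gorsky and Wedrich lifted the last statement to foams [GW, Theorem 1.1]. They identified the Karoubi completion of the category of positive annular webs and foams with $\hat{\mathbf P}$, the free graded symmetric monoidal Karoubian $\mathbb C$-linear category on an object with an endomorphism of degree two.

Their theorem has three hypotheses:

- The coefficients have characteristic zero. Positive characteristic is left open in [GW, Remark 1.2].
- All webs and foams are positive, so the theorem applies to braid closures rather than to all annular links.
- The rank $N$ is infinite.

We remove all three.

### 1.1. The annular category

Fix $N\ge1$ and a commutative ring $\Bbbk$. Let $R=\mathbb Z[X_1,\dots,X_N]^{S_N}$, with $\deg X_i=2$. Let $N\mathbf{AFoam}$ be the graded additive category of all $\mathfrak{gl}_N$ webs in the annulus and $R$-linear combinations of foams, modulo isotopy and local relations. This is the integral form of the category in [GW, §4.2]. It is monoidal under nesting of annuli. A subscript $\Bbbk$ denotes extension of scalars from $\mathbb Z$.

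Let $G=GL_N$ over $\mathbb Z$ and $V=\mathbb Z^N$. Let $\mathcal O=\mathbb Z[\mathfrak{gl}_N]$, with matrix entries in degree two. The equivariant bundle $E=V\otimes\mathcal O$ has a tautological endomorphism $x$, and $\mathcal O$ is an $R$-algebra via $e_j(X)\mapsto\operatorname{tr}\bigwedge^jx$.

Let $\mathbf V_\Bbbk$ be the category of finite sums of shifted tensor products of the bundles $\bigwedge^aE_\Bbbk$ and their duals, with equivariant graded maps. We call their direct summands *tilting bundles*.

**Theorem 1.1.** *For every $N$ and every commutative ring $\Bbbk$, the following hold.*

*(a) There is a graded $R$-linear monoidal equivalence*
$$\Phi\colon\operatorname{Kar}(N\mathbf{AFoam}_\Bbbk)\xrightarrow{\ \sim\ }\operatorname{Kar}(\mathbf V_\Bbbk).$$
*It sends the two oriented essential circles with label $a$ to $\bigwedge^aE$ and its dual, and the dotted cylinder to $x$.*

*(b) Without any completion, $K^b(N\mathbf{AFoam}_\Bbbk)\simeq K^b(\mathbf V_\Bbbk)$. If $\Bbbk$ is a field or a principal ideal domain, then*
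$$K^b(N\mathbf{AFoam}_\Bbbk)\simeq D^b\operatorname{Coh}^{G\times\mathbb G_m}(\mathfrak{gl}_{N,\Bbbk}).$$

*(c) Embedding the annulus in the plane corresponds to restricting bundles to the companion matrices. This functor is faithful on $N\mathbf{AFoam}_\Bbbk$.*

The annular category is thus rigid and symmetric monoidal. It is still free on a circle and a dot, provided that exterior powers are treated as part of the structure.

Let $\mathbf T$ be the category of tensor products of the $G$-modules $\bigwedge^aV$ and their duals. Let $\mathcal H$ be a linear symmetric monoidal functor from $\mathbf T$ to a graded category. A *multiplicative family* for $\mathcal H$ consists of endomorphisms $\epsilon_a$ of $\mathcal H(\bigwedge^aV)$ of degree $2a$, with $\epsilon_0=1$, such that the exterior product and coproduct intertwine $\epsilon_a\otimes\epsilon_b$ and $\epsilon_{a+b}$.

**Theorem 1.2.** *The category $\operatorname{Kar}(N\mathbf{AFoam}_\Bbbk)$ is the universal graded $\Bbbk$-linear symmetric monoidal Karoubian category with a symmetric monoidal functor from $\mathbf T$ and a multiplicative family.*

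*If $\mathbb Q\subset\Bbbk$, it is freely generated by a dualizable object $E$ with $\dim E=N$ and $\bigwedge^{N+1}E=0$, together with an endomorphism of $E$ of degree two.*

The theorem also determines the objects and the morphism spaces. We write $\operatorname{HOM}$ and $\operatorname{END}$ for spaces of morphisms of all degrees.

**Corollary 1.3.** *Over a field, the indecomposable objects of $\operatorname{Kar}(N\mathbf{AFoam}_\Bbbk)$ correspond, up to shift, to the indecomposable tilting modules of $GL_N$. Two annular webs are isomorphic if and only if they are equal in the skein algebra.*

**Corollary 1.4.** *All graded morphism spaces of $N\mathbf{AFoam}$ are free over $R$. If a collection of circles $S$ corresponds to $T\in\mathbf T$, then $\operatorname{HOM}(\emptyset,S)$ has graded rank*
$$\sum_\lambda[T_{\mathbb C}:V_\lambda]\,K_{\lambda,0}(q^2),$$
*where $K_{\lambda,0}$ is the Kostka–Foulkes polynomial. Setting $X_i=0$ in Theorem 1.1(a) replaces $\mathfrak{gl}_N$ by its nilpotent cone.*

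### 1.2. Positive webs and strict polynomial functors

Consider the graded Schur algebra
$$\mathsf S_\Bbbk(k,n)=\big(\operatorname{Mat}_k(\Bbbk[x])^{\otimes n}\big)^{S_n},$$
with tensor products over $\Bbbk$. It has an idempotent $1_{\underline a}$ for each composition $\underline a$ of $n$ into $k$ nonnegative parts.

Let $\mathbf P_\Bbbk$ be the graded additive category generated by compositions, with morphism spaces $1_{\underline b}\mathsf S_\Bbbk(k,n)1_{\underline a}$ for large $k$. Block sum makes it monoidal. Its Karoubi completion is the category of finitely generated graded projective strict polynomial functors from free $\Bbbk[x]$-modules to $\Bbbk$-modules.

**Theorem 1.5.** *Set $X_i=0$, and let $N\mathbf{AFoam}^+_\Bbbk$ be the subcategory of positive webs and foams. There is a full monoidal functor $\mathbf P_\Bbbk\to N\mathbf{AFoam}^+_\Bbbk$, and every positive web is a summand of an object in its image. In winding number $n\geq 1$, this functor is bijective on morphisms of degree less than $2\lfloor N/n\rfloor$. In the stable limit,*
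$$\operatorname{Kar}(\mathbf{AFoam}^+_\Bbbk)\simeq\operatorname{Kar}(\mathbf P_\Bbbk).$$

For $\Bbbk=\mathbb C$, every composition of $n$ is a summand of $(1^n)$, whose endomorphism algebra is $\mathbb C[x_1,\dots,x_n]\rtimes S_n$. This recovers [GW, Theorem 1.1], which we do not use.

In characteristic $p$ the original formulation fails. Every degree zero composite $(p)\to(1^p)\to(p)$ is divisible by $p!$, so the circle with label $p$ is not a summand of a sum of uncolored circles.

**Remark 1.6.** As in [GW], part (a) of Theorem 1.1 involves a Karoubi completion. We show over $\mathbb Z$ that every web becomes a sum of circles after adding a sum of circles. We do not address whether the added summand can be omitted [QR2, Conjecture 5.4].

### 1.3. Earlier work

Our reduction to circles is the algorithm of Queffelec and Rose [QR2]. In characteristic zero, positive foams between circles were described by Queffelec, Rose and Sartori [QRS], following the trace computations of [BHLW]; see also [SVV]. The trace of categorified $\mathfrak{sl}_2$ was computed integrally in [BHLZ]. Derived versions of the theorem of Gorsky and Wedrich, for positive webs in characteristic zero, appear in [GHW, HL].

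For $N=2$, the analogous annular Bar-Natan category is well understood [Ru, HRW], and Corollary 1.4 extends Russell's computation of the skein module of the solid torus. Akhmechet [Ak] constructed an equivariant annular $\mathfrak{gl}_N$ homology for arbitrary links by a different method.

Proposition 2.1 is a form of the theorems of Donkin and Zubkov on matrix invariants [Do1, Zu]. It parallels Cautis and Kamnitzer's description of annular webs by equivariant bundles on the group [CK]. The idea of comparing two categories through a Kostant slice comes from the derived Satake equivalence [BF].

### 1.4. Organization of the paper

Section 2 establishes a universal property of tilting bundles. Section 3 finds generators for the integral annular category and proves Theorems 1.1 and 1.2. Section 4 treats specializations, the stable limit, and link invariants.

## 2. General facts about tilting bundles

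### 2.1. Exterior powers and webs

Let $\mathbf T^+\subset\mathbf T$ consist of the tensor products without duals, and let $\mathbf T^+_d$ consist of those of polynomial degree $d$. Exterior products and coproducts are drawn as upward *merges* and *splits*.

The *rung* $\mathsf E_i^{(r)}$ splits $r$ units off the $(i+1)$-st strand and merges them into the $i$-th. The rung $\mathsf F_i^{(r)}$ does the reverse. Edges with label $0$ are erased, and an upward web with a label outside $[0,N]$ is zero. The digon and square switch relations are
$$\text{merge}\circ\text{split}={a+b\brack a}\,1_{(a+b)},\tag{2.1}$$
$$\mathsf E^{(r)}\mathsf F^{(s)}1_{(a,b)}=\sum_{t\geq 0}{a-b+r-s\brack t}\mathsf F^{(s-t)}\mathsf E^{(r-t)}1_{(a,b)}\qquad(a-b+r-s\ge0),\tag{2.2}$$
together with the mirror image of (2.2).

We use three known facts.

**(T1)** Over $\mathbb Z$, the monoidal category $\mathbf T^+$ is presented by merges and splits, subject to associativity, coassociativity, and the above relations at $q=1$. The flip on $\bigwedge^aV\otimes\bigwedge^bV$ equals
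$$\pm\sum_j(-1)^j\mathsf F^{(a-b+j)}\mathsf E^{(j)}.$$
See [CKM] for characteristic zero, and [El] and [BEEO, §4] for general coefficients.

**(T2)** Over any field, the objects of $\mathbf T$ are tilting modules, so they have no higher $G$-cohomology. Every indecomposable tilting module is a summand of one of them [Do2, Ja].

**(T3)** Let $\mathcal O_d\subset\mathcal O$ be the polynomials of polynomial degree $d$, and let $Q$ be the sum of the objects of $\mathbf T_d^+$. Over any field, $Q$ is a characteristic tilting module for the Schur algebra $\mathcal O_d^*$ [Do2]. Consequently $B=\operatorname{End}_G(Q)$ has finite global dimension, and
$$\operatorname{End}_B(Q)=\mathcal O_d^*,\qquad\operatorname{Ext}_B^{>0}(Q,Q)=0.$$
See [Ri, Mi].

### 2.2. Adjoining an endomorphism

Each $Z\in\mathbf T_d^+$ is a polynomial representation, so $x$ induces an endomorphism $Z(x)$ of $Z\otimes\mathcal O$. For a morphism $f\colon T\otimes Z\to T'\otimes Z$ in $\mathbf T$, consider the partial trace
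$$\langle f\rangle=\operatorname{tr}_Z\big(f\circ(1\otimes Z(x))\big).$$

**Proposition 2.1.** *Let $T,T'\in\mathbf T$ and $M=T^*\otimes T'$.*

*(a) The map $f\mapsto\langle f\rangle$ induces an isomorphism*
$$\Big(\bigoplus_{Z\in\mathbf T_d^+}\operatorname{Hom}_G(T\otimes Z,T'\otimes Z)\Big)\Big/\!\sim\ \xrightarrow{\ \sim\ }\ (M\otimes\mathcal O_d)^G.\tag{2.3}$$
*Here $(1\otimes u)f\sim f(1\otimes u)$ for $f\colon T\otimes Z\to T'\otimes Z'$ and $u\colon Z'\to Z$.*

*(b) The module $(M\otimes\mathcal O)^G$ is free over $R$. For every commutative $R$-algebra $K$, the $G$-module $M\otimes\mathcal O\otimes_RK$ has invariants $(M\otimes\mathcal O)^G\otimes_RK$ and no higher cohomology.*

*Proof.* (a) Write $B^e=B\otimes B^{\mathrm{op}}$. The source of (2.3) is $B\otimes_{B^e}(M\otimes Q^*\otimes Q)^G$, and the map is induced by matrix coefficients $Q^*\otimes Q\to\mathcal O_d$.

First work over $\mathbb F_p$. Dualizing (T3) gives
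$$Q^*\otimes_BQ\cong\mathcal O_d,\qquad\operatorname{Tor}^B_{>0}(Q^*,Q)=0.$$
Since $B$ has finite global dimension over a perfect field, it has a finite resolution $P_\bullet$ by finitely generated projective bimodules. Therefore
$$P_\bullet\otimes_{B^e}(M\otimes Q^*\otimes Q)$$
is a finite resolution of $M\otimes\mathcal O_d$. Its terms are $G$-acyclic by (T2).

Break this resolution into short exact sequences, starting from the left. This shows that $M\otimes\mathcal O_d$ is acyclic and that the resolution remains exact on invariants. Hence (2.3) is an isomorphism over $\mathbb F_p$.

The cohomology groups of a $G$-lattice are finitely generated over $\mathbb Z$ [Ja, II.B]. By universal coefficients, $M\otimes\mathcal O_d$ and the objects of $\mathbf T$ are acyclic over $\mathbb Z$, and their invariants commute with reduction modulo $p$. Thus (2.3) is a map of finitely generated abelian groups, with free target, that is bijective modulo every prime. Such a map is bijective.

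(b) The algebra $\mathcal O$ is flat over $R$, since the characteristic polynomial map has fibers of dimension $N^2-N$ in every characteristic. The cochain complex $C^\bullet(G,M\otimes\mathcal O)$ therefore consists of flat $R$-modules. We have shown that it is exact in positive degrees.

Each module of cocycles is thus an arbitrarily high syzygy. It is flat because $R$ has finite global dimension. This proves the base change statement. It also shows that the graded module $(M\otimes\mathcal O)^G$ is flat, and hence free. ∎

**Proposition 2.2.** *Let $\mathcal C$ be a graded additive $\Bbbk$-linear symmetric monoidal category. A symmetric monoidal functor $\mathcal H\colon\mathbf T\to\mathcal C$ with a multiplicative family $\epsilon$ extends uniquely to a graded symmetric monoidal functor $\mathbf V_\Bbbk\to\mathcal C$ sending $\bigwedge^ax$ to $\epsilon_a$.*

*Proof.* By Proposition 2.1(b), we may take $\Bbbk=\mathbb Z$. For $Z\in\mathbf T^+$, let $\epsilon_Z$ be the corresponding tensor product of the $\epsilon_a$. By (T1), these endomorphisms commute with all morphisms of $\mathbf T^+$. Proposition 2.1(a) then shows that
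$$\langle f\rangle\longmapsto\operatorname{tr}_{\mathcal H(Z)}\big(\mathcal H(f)\circ(1\otimes\epsilon_Z)\big)$$
is well defined on all morphisms. It is the only possible extension.

In any symmetric monoidal category, the composite or tensor product of two such partial traces, over $Z$ and $Z'$, is a partial trace of the same form over $Z\otimes Z'$. The new morphism $f$ is assembled from the two old ones and flips, independently of $\epsilon$. Our assignment is therefore a monoidal functor. It sends $\bigwedge^ax=\langle\text{flip}\rangle$ to $\epsilon_a$. ∎

### 2.3. Complexes

**Proposition 2.3.** *If $\Bbbk$ is a field or a principal ideal domain, then $K^b(\mathbf V_\Bbbk)\to D^b\operatorname{Coh}^{G\times\mathbb G_m}(\mathfrak{gl}_{N,\Bbbk})$ is an equivalence.*

*Proof.* Higher Ext groups between objects of $\mathbf V_\Bbbk$ vanish by Proposition 2.1(b). The functor is therefore fully faithful, and its essential image $\mathcal D$ is triangulated.

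We first show that $L\otimes\mathcal O\in\mathcal D$ for every $G_\Bbbk$-module $L$ that is finitely generated over $\Bbbk$. Induct on a finite order ideal of dominant weights containing those of $L$, and let $\lambda$ be maximal in it. Some $T\in\mathbf T$ has highest weight $\lambda$ with multiplicity one. The universal property of the Weyl module gives maps
$$\Delta(\lambda)\to T,\qquad\Delta(\lambda)\otimes L_\lambda\to L$$
that are bijective in weight $\lambda$. Induction applies to their kernels and cokernels. Since $L_\lambda$ has a finite free resolution, the claim follows.

Now let $C$ be a bounded complex of graded equivariant coherent sheaves. By the Koszul resolution, $C\otimes^L_{\mathcal O}\Bbbk$ has cohomology in finitely many internal degrees. If there are none, then $C=0$ by Nakayama's lemma. Otherwise, let $j$ be the lowest. Passing to the cone of $C_j\otimes\mathcal O\to C$ removes $j$ from this set and leaves the other degrees unchanged. Induction gives $C\in\mathcal D$. ∎

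### 2.4. Companion matrices

Put $H=R[x]/\prod_i(x-X_i)$, with basis $1,x,\dots,x^{N-1}$. The matrix of $x$ on $H$ defines a homomorphism $\mathcal O\to R$. Base change along it is an $R$-linear monoidal functor $\kappa$ with $\kappa(E)=H$.

**Lemma 2.4.** *The functor $\kappa$ is faithful on $\mathbf V_\Bbbk$.*

*Proof.* Over an algebraically closed field, the conjugates of companion matrices are dense. Hence the map $\mathcal O\to\mathbb Z[G]\otimes R$ induced by conjugation is injective over every field. Its cokernel is torsion-free, so it is injective over every ring. An equivariant map killed by $\kappa$ has all its matrix entries in the kernel of this map. ∎

## 3. Khovanov–Rozansky theory over the integers

Until Section 3.7, the coefficient ring is $\mathbb Z$.

### 3.1. Webs and foams

We use the monoidal 2-category of planar webs and foams defined by the Robert–Wagner evaluation [RW, ETW, GMW]. Its objects are sequences $\underline a$ of labels, where a negative label indicates a downward point. Facets with label $a$ carry decorations from $\operatorname{Sym}_a=\mathbb Z[x_1,\dots,x_a]^{S_a}$. We denote horizontal composition of foams by $\star$.

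The following standard properties hold integrally. For (F1)–(F3), see [RW, §3], [QR1] and [KLMS]. For (F4), see [QR1, §4] and [ETW, Theorem 3.5].

**(F1)** Decorations migrate across seams through the inclusion $\operatorname{Sym}_{a+b}\subset\operatorname{Sym}_a\otimes\operatorname{Sym}_b$. An $(a,b)$-blister decorated by $f$ equals the decoration
$$\pm\sum_{J\sqcup K=[a+b],\ |J|=a}\frac{f(x_J,x_K)}{\prod_{j\in J,k\in K}(x_j-x_k)},$$
with a sign independent of $f$.

**(F2)** Associativity, coassociativity, (2.1), (2.2) and its mirror image lift to direct sum decompositions. The same holds for removing an $a$-labeled circle, with multiplicity ${N\brack a}$, and for removing a digon with sides $a+b$ and $b$ from an $a$-labeled edge, with multiplicity ${N-a\brack b}$.

For circles and digons, the inclusions of the summands are decorated cup foams. In (2.1), the decorations form a basis of $\operatorname{Sym}_a\otimes\operatorname{Sym}_b$ over $\operatorname{Sym}_{a+b}$. Saddles between $N$-labeled edges are invertible.

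**(F3)** Every web is biadjoint, up to shift, to its reflection with reversed orientation. The state space functor $\operatorname{ev}=\operatorname{HOM}(\emptyset,-)$ on closed planar webs takes disjoint unions to tensor products over $R$.

The state space of an $a$-labeled circle is $R\otimes\operatorname{Sym}_a$ modulo the polynomials that vanish at every $X_I$ with $|I|=a$. It has a basis of discs decorated by the Schur polynomials in the $a\times(N-a)$ rectangle.

**(F4)** The complex of an $(a,b)$-crossing has shifts of the webs $\mathsf F^{(a-b+j)}\mathsf E^{(j)}$ in consecutive homological degrees. It is invertible up to homotopy.

**Lemma 3.1.** *If $Z$ is an identity web or a single rung, then $\operatorname{END}(Z)$ is spanned over $R$ by decorated identity foams.*

*Proof.* By (F3), $\operatorname{END}(Z)$ is the state space of the double of $Z$. The double of a strand is a circle, and the double of a rung is a circle carrying two digons. Remove these using (F2). The resulting generators are decorated composites of cups, which bend back to decorated copies of $Z\times[0,1]$. ∎

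### 3.2. Annular webs and foams

Write $\hat Z$ for the annular closure of a web $Z\colon\underline a\to\underline a$, and $S_{\underline a}$ for the closure of the identity. Let $\mathbf S\subset N\mathbf{AFoam}$ be the full graded additive subcategory generated by the $S_{\underline a}$.

Given a web $Z\colon\underline a\to\underline b$ and $f\in\operatorname{END}(Z)$, glue the two ends of $f$ around the annulus. This produces a foam
$$[f]\colon S_{\underline a}\to S_{\underline b}.$$
Every foam between circles arises in this way, by cutting along a generic radial half-plane. Isotopy gives
$$[fg]=[gf],\qquad[f'\star f]=[f']\circ[f].\tag{3.1}$$

We abbreviate $[\mathrm{id}_Z]$ to $[Z]$. If $f$ is a decorated identity, we call $[f]$ a *decorated web*. Composites and tensor products of decorated webs are decorated webs.

**Lemma 3.2.** *The morphisms $[Z]$ satisfy the relations in (T1). For decorations $f\in\operatorname{Sym}_a\otimes\operatorname{Sym}_b$ and $g\in\operatorname{Sym}_a$, we have*
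$$[\mathrm{merge}]\circ f\circ[\mathrm{split}]=\sum_{J\sqcup K=[a+b],\ |J|=a}f(x_J,x_K),\tag{3.2}$$
$$[a\text{-labeled circle decorated by }g]=\sum_{|I|=a}g(X_I).\tag{3.3}$$

*Proof.* By (3.1), the class of an endomorphism of a direct sum is the sum of the classes of its diagonal entries. Applying this to identities in (F2) gives the first statement.

By (F1) and (F2), the decoration $f$ acts on a digon through its multiplication matrix over $\operatorname{Sym}_{a+b}$. The trace of this matrix is the right side of (3.2). In the same way, (3.3) is the trace of $g$ on the state space of the circle. ∎

### 3.3. Removing downward edges

Let $D$ be an upward point with label $N$, and also its identity web. We write $\boxtimes$ for juxtaposition of planar webs. The next lemma is the usual passage to ladder form [CKM, QR1]. We include the argument to check that it uses only integral isomorphisms.

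**Lemma 3.3.** *Let $Z\colon\underline a\to\underline b$ be any web. For all sufficiently large $m$, there are invertible webs $\tau_{\underline a}$ and $\tau_{\underline b}$ with upward targets, depending only on $m$ and the indicated object, such that*
$$\tau_{\underline b}\,(Z\boxtimes D^m)\,\tau_{\underline a}^{-1}$$
*is isomorphic to an upward web.*

*Proof.* For $b>0$, the rung $c_b\colon(b,N)\to(N,b)$ is invertible by square switch. It slides past upward merges and splits. For a merge, this follows from associativity and the square switch
$$\mathsf F^{(b)}\mathsf E^{(N-c)}1_{(c,N)}\cong\mathsf E^{(N-b-c)}1_{(c,N)}.$$
The case of a split follows by reflection.

The vertex $v_b\colon(-b,N)\to(N-b)$ is also invertible. One composite with its reflection is a digon of multiplicity one. The other becomes such a digon beside an $N$-labeled strand after a saddle. We call the latter isomorphism *unfusing*.

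Define $\tau_{\underline a}$ by treating the downward points from right to left. For each, move one copy of $D$ to it using the $c_b$, and fuse using $v_b$.

Every web is isotopic to a composite of slices containing one upward merge, upward split, cap or cup. By reflection, it suffices to treat merges and caps. A merge slides through $\tau$.

For a cap, $\tau_{\underline a}$ turns the two ends into adjacent upward points with complementary labels. Compose $\tau_{\underline a}$ with their merge, and slide this merge below the copies of $D$ that cross these points later. Locally we obtain one of
$$\mathrm{merge}\circ(1\boxtimes v_b)\colon(b,-b,N)\to(N),$$
$$\mathrm{merge}\circ(v_b\boxtimes1)\circ(1\boxtimes c_b)\colon(-b,b,N)\to(N).$$
Both are isomorphic to $\mathrm{cap}\boxtimes D$. The first requires one unfusing. The second requires one unfusing and removal of a digon of multiplicity one.

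After moving the freed copy of $D$ back to the right with upward rungs, we obtain $\tau_{\underline b}(Z\boxtimes D^m)$, as required. ∎

The case $b=N$ of the invertibility of $v_b$ also shows that $S_N$ is tensor invertible, with inverse $S_{-N}$.

### 3.4. Reduction to essential circles

Every upward web is isotopic to a *ladder*, meaning a composite of rungs on $k$ uprights for some $k$. A ladder is *ordered* if it has the form $\mathsf F\cdots\mathsf F\,\mathsf E\cdots\mathsf E$.

For fixed $k$, the objects form the finite set $[0,N]^k$. Define their height by $h(\underline a)=-\sum_i i\,a_i$. The rungs $\mathsf E$ increase height, and the rungs $\mathsf F$ decrease it.

Say that $W$ is *stably a sum* of certain objects if $W\oplus Y\cong Y'$, where $Y$ and $Y'$ are finite sums of shifts of those objects. If two terms of a decomposition $W_1\cong W_2\oplus W_3$ have this property, then so does the third.

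**Proposition 3.4.** *Every ladder is stably a sum of ordered ladders on the same uprights. Every annular web is stably a sum of collections of essential circles.*

*Proof.* For a ladder, induct on the sum of $rs$ over all pairs of rungs in which $\mathsf E_i^{(r)}$ stands to the left of $\mathsf F_j^{(s)}$. If the ladder is not ordered, it contains an adjacent such pair. For $i\ne j$, the rungs commute by isotopy or associativity. For $i=j$, use (2.2) or its mirror image. Our ladder occurs exactly once in the resulting decomposition, and induction applies to all other terms.

Next consider $\hat Z$ for a ladder $Z\colon\underline a\to\underline a$, and use descending induction on $h(\underline a)$. By the first statement, we may assume that $Z$ is ordered. Then $Z$ is either an identity or passes through an object of greater height. In the second case, cut $\hat Z$ at that object and apply induction.

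For an arbitrary annular web $W$, Lemma 3.3 shows that $W\otimes S_N^{\otimes m}$ is isomorphic to the closure of a ladder. Tensoring with $S_{-N}^{\otimes m}$ completes the proof. ∎

### 3.5. Decorated webs

The next proposition is the integral substitute for the current algebra computations used in characteristic zero.

**Proposition 3.5.** *The morphisms of $\mathbf S$ are spanned over $R$ by decorated webs. If $Z$ is upward and $f\in\operatorname{END}(Z)$, then $[f]$ lies in the span of upward decorated webs.*

*Proof.* First let $Z\colon\underline a\to\underline b$ be a ladder. Fix its number of uprights and use descending induction on $h(\underline a)+h(\underline b)$. By Proposition 3.4 and (3.1), it suffices to treat ordered ladders. Identity ladders are covered by Lemma 3.1. Every other ordered ladder has the form $\mathsf F_i^{(r)}Y$ or $Y\mathsf E_i^{(r)}$, with $r\ge1$.

We treat all ladders $Z=\mathsf F_i^{(r)}Y$, ordered or not, by a second descending induction on $r$. There is nothing to prove for $r>N$. Write $\mathsf F=\mathsf F_i^{(r)}$ and $\mathsf E=\mathsf E_i^{(r)}$, and suppress shifts. If $\eta\colon\mathsf{FE}\to1$ is the counit, adjunction gives
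$$f=(\eta\star\mathrm{id}_{\mathsf FY})\circ(\mathrm{id}_{\mathsf F}\star g)\qquad\text{for some }g\colon Y\to\mathsf{EF}Y.$$

In either case of square switch, $\mathrm{id}_{\mathsf{EF}}$ is a sum of maps factoring through webs $\mathsf F_i^{(j)}\mathsf E_i^{(j)}$ with $0\le j\le r$. Insert this sum after $g$.

- A term with $j=0$ has the form $\phi\star g'$, where $\phi\in\operatorname{END}(\mathsf F)$ and $g'\in\operatorname{END}(Y)$. Its class is $[\phi]\circ[g']$. Lemma 3.1 applies to $\phi$. The first induction applies to $g'$, since the target of $Y$ has greater height than $\underline b$.
- A term with $j>0$ factors through
$$\mathsf F_i^{(r)}\mathsf F_i^{(j)}\mathsf E_i^{(j)}Y\cong{r+j\brack j}\,\mathsf F_i^{(r+j)}\mathsf E_i^{(j)}Y.$$
By (3.1), its class is a sum of classes of endomorphisms of $\mathsf F_i^{(r+j)}\mathsf E_i^{(j)}Y$. The second induction applies.

The case $Z=Y\mathsf E_i^{(r)}$ is the reflected argument, using the source in place of the target. This proves the statement for upward webs.

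For arbitrary $Z$, Lemma 3.3 gives
$$[f]\otimes\mathrm{id}_{S_N^{\otimes m}}=[\tau_{\underline b}^{-1}]\circ[f^+]\circ[\tau_{\underline a}],$$
where $f^+$ is an endomorphism of an upward web. Close the $m$ additional strands with cups and caps. By (3.3), the left side becomes $[f]$, and the right side becomes a combination of decorated webs. ∎

### 3.6. Planar evaluation

Embedding the annulus in the plane gives a monoidal functor $\operatorname{ev}$ from $N\mathbf{AFoam}$ to $R$-modules.

A decorated web diagram also defines a morphism of tilting bundles. Merges and splits act by exterior product and coproduct, and cups and caps by the standard dualities. A decoration $f\in\operatorname{Sym}_a$ acts on $\bigwedge^aE$ through $f(x_1,\dots,x_a)$ on $E^{\otimes a}$. We compare these two interpretations.

**Lemma 3.6.** *One can identify $\operatorname{ev}(S_a)$ with $\bigwedge^aH$, and $\operatorname{ev}(S_{-a})$ with its dual, so that every decorated web acts by $\kappa$ of the corresponding morphism of bundles.*

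*Proof.* Send a disc decorated by $f$ to $f\cdot(x^{a-1}\wedge\dots\wedge x\wedge1)$. By (F3), this is well defined. It takes the Schur basis to the monomial basis of $\bigwedge^aH$ and intertwines decorations.

Applying a merge to two nested discs creates a blister. The formula in (F1) is the Laplace expansion of the exterior product, up to a sign depending on $a,b$. Change the signs of our identifications so that every iterated merge $H^{\otimes a}\to\bigwedge^aH$ is the exterior product. By associativity, all merges are then exterior products.

The remaining maps can be checked over $\mathbb Q(X_1,\dots,X_N)$. There $\bigwedge^aH$ is a sum of lines $\ell_I$, on which $f$ acts by $f(X_I)$. By dot migration, a split maps $\ell_I$ into $\bigoplus_{J\sqcup K=I}\ell_J\otimes\ell_K$. Apply (3.2) to the decoration that projects onto one summand. It shows that this component of the split is inverse to the product $\ell_J\otimes\ell_K\to\ell_I$. Thus the split is the exterior coproduct.

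Use one cap to identify $\operatorname{ev}(S_{-a})$ with $(\bigwedge^aH)^*$. The zigzag relation determines the corresponding cup. The other cap commutes with decorations, so it pairs $\ell_I$ only with $\ell_I^*$. By (3.3), it is the standard pairing on each of these lines. The other zigzag relation determines the last cup. ∎

Proposition 3.5 and Lemmas 2.4 and 3.6 now give a unique graded $R$-linear monoidal functor
$$\Phi\colon\mathbf S\to\mathbf V_{\mathbb Z}\qquad\text{with}\qquad\kappa\Phi=\operatorname{ev}.$$

**Lemma 3.7.** *The functor $\Phi$ is bijective on degree zero morphisms between unshifted collections of circles. These objects and morphisms therefore form a copy of $\mathbf T$.*

*Proof.* Tensoring with $S_N$ and conjugating by the $[\tau]$ are invertible operations on both sides. Surjectivity thus reduces to upward objects, where it follows from (T1).

By Proposition 3.5, a degree zero morphism is an integral combination of undecorated webs. Lemma 3.3 lets us make all these webs upward at once. If $\Phi$ kills the combination, it is a consequence of the relations in (T1). It then vanishes in $\mathbf S$ by Lemma 3.2. ∎

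### 3.7. Symmetry and the main equivalence

Let $\epsilon_a\in\operatorname{END}(S_a)$ be the decoration $x_1\cdots x_a$. By (F1), merges and splits intertwine $\epsilon_a\otimes\epsilon_b$ and $\epsilon_{a+b}$. Equations (3.2) and (3.3) give
$$e_j(x_1,\dots,x_a)=[\mathrm{merge}]\circ(\epsilon_j\otimes1)\circ[\mathrm{split}],\qquad e_j(X)=\operatorname{tr}(\epsilon_j).\tag{3.4}$$
By Proposition 3.5, it follows that $\mathbf T$ and the $\epsilon_a$ generate $\mathbf S$ as a graded additive monoidal category over $\mathbb Z$.

**Lemma 3.8.** *The flips of $\mathbf T$ make $\mathbf S$ symmetric monoidal.*

*Proof.* Only naturality with respect to $\epsilon_a$ remains to be checked. By duality, it suffices to consider the flip $\sigma\colon S_a\otimes S_b\to S_b\otimes S_a$ with $b>0$.

Let $C$ be the crossing complex. For a chain endomorphism $u$ of $C$, put $[u]=\sum_j(-1)^j[u^j]$. By (3.1), this depends only on the homotopy class of $u$. By (T1) and Lemma 3.7, we have $[\mathrm{id}_C]=\pm\sigma$.

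Since $C$ is invertible, there is some $g\in\operatorname{END}(1_{(b,a)})$ for which $g\star\mathrm{id}_C$ is homotopic to $\mathrm{id}_C\star(\epsilon_a\otimes1)$. Taking classes gives
$$[g]\circ\sigma=\sigma\circ(\epsilon_a\otimes1).$$
Apply $\operatorname{ev}$, under which $\sigma$ is the usual flip. We find that $g$ and $1\otimes\epsilon_a$ act identically on $\operatorname{ev}(S_b\otimes S_a)$. By (F3), this is the regular module of the ring $\operatorname{END}(1_{(b,a)})$. Hence $g=1\otimes\epsilon_a$. ∎

*Proof of Theorem 1.1.* By Lemma 3.8 and Proposition 2.2, the family $\epsilon$ defines a functor $\Theta\colon\mathbf V_{\mathbb Z}\to\mathbf S$. It is full by (3.4). The composite $\Phi\Theta$ fixes $\mathbf T$ and every $\bigwedge^ax$, so it is the identity. Thus $\Theta$ is also faithful, and $\Phi$ is an equivalence.

Proposition 2.1(b) allows extension of scalars, giving $\mathbf S_\Bbbk\simeq\mathbf V_\Bbbk$. By Proposition 3.4, every annular web is a summand of an object of $\mathbf S_\Bbbk$. This proves (a).

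If $W\oplus Y\cong Y'$, then $W$ is homotopy equivalent to the cone of $Y\to Y'$. Proposition 3.4 therefore also gives $K^b(N\mathbf{AFoam}_\Bbbk)\simeq K^b(\mathbf S_\Bbbk)$. Together with Proposition 2.3, this proves (b).

Part (c) follows from $\kappa\Phi=\operatorname{ev}$ and Lemma 2.4. ∎

*Proof of Theorem 1.2.* The first statement combines Theorem 1.1(a) with Proposition 2.2.

Suppose $\mathbb Q\subset\Bbbk$. By the first and second fundamental theorems of invariant theory, $\operatorname{Kar}(\mathbf T_\Bbbk)$ is generated, as an additive symmetric monoidal category, by a universal dualizable object of dimension $N$ whose $(N+1)$-st exterior power vanishes. Moreover, merges are split surjective. A multiplicative family is therefore given by $\epsilon_a=\bigwedge^a\epsilon_1$, with $\epsilon_1$ arbitrary. ∎

## 4. Specializations and evaluations

### 4.1. Objects and morphisms

*Proof of Corollary 1.3.* The degree zero endomorphisms of $T\otimes\mathcal O$ are $\operatorname{End}_G(T)$. By (T2) and the Krull–Schmidt theorem, every tilting bundle is a sum of shifts of the bundles $T(\lambda)\otimes\mathcal O$, where $T(\lambda)$ is indecomposable tilting. The characters of the $T(\lambda)$ are linearly independent, so a tilting bundle is determined by the graded character of its fiber at zero.

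For $\Phi(W)$, this character is the skein class of $W$. Indeed, the two agree on circles, and every step in Proposition 3.4 lifts a skein relation. ∎

*Proof of Corollary 1.4.* For circles, freeness and specialization follow from Proposition 2.1(b). Both pass to graded direct summands. The graded rank may be computed over $\mathbb C$. There it is the Kostant–Hesselink formula for multiplicities in the coordinate ring of the nilpotent cone [He]. ∎

### 4.2. The stable limit

*Proof of Theorem 1.5.* The algebra $\mathsf S_\Bbbk(k,n)$ acts on
$$\textstyle\bigwedge^n(E^{\oplus k})=\bigoplus_{\underline a}\bigwedge^{a_1}E\otimes\dots\otimes\bigwedge^{a_k}E,$$
compatibly with block sums. By Theorem 1.1, this defines a monoidal functor from $\mathbf P_\Bbbk$ to annular foams.

Decomposing matrices into their entries gives
$$\mathsf S_\Bbbk(k,n)=\bigoplus_{\sum c_{ij}=n}\ \Bbbk\otimes\bigotimes_{i,j}\operatorname{Sym}_{c_{ij}}.$$
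Up to sign, an element $\bigotimes f_{ij}$ acts by splitting the $j$-th strand into strands with labels $c_{ij}$, decorating these by $f_{ij}$, permuting them, and merging. Flips are combinations of upward webs by (T1). Conversely, every merge, split and decoration has this form. The image of our functor is therefore the span of the upward decorated webs.

A positive foam meets a generic radial half-plane in an upward web. Proposition 3.5 thus shows that the functor is full onto positive foams. For ladders, the isomorphisms in Proposition 3.4 use only positive foams, which proves the assertion about summands.

For injectivity, put $d=\lfloor N/n\rfloor$. Planar evaluation gives an action on $\bigwedge^nM$, where $M=(\Bbbk[x]/x^N)^k$. Let $u_1,\dots,u_k$ be the standard generators of $M$. For $1\le j\le n$, let $M_j$ be spanned by the $x^mu_i$ with $(j-1)d\le m<jd$. These are independent direct summands, so $M_1\otimes\dots\otimes M_n$ embeds in $\bigwedge^nM$.

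An element $\xi\in\mathsf S_\Bbbk(k,n)$ of polynomial degree less than $d$ sends
$$u_{i_1}\wedge x^du_{i_2}\wedge\dots\wedge x^{(n-1)d}u_{i_n}$$
into this submodule. As the indices vary, the images display every coefficient of $\xi$. Hence $\xi$ acts by zero only if $\xi=0$. ∎

### 4.3. Evaluation

The Khovanov–Rozansky complex of any colored annular link lies in $K^b(N\mathbf{AFoam})$. By Theorem 1.1, it is a complex of equivariant bundles on $\mathfrak{gl}_N$. This extends the rank $N$ evaluations of [GW] from braid closures over $\mathbb C$ to all links over any ring.

**Corollary 4.1.** *Let $\mathcal E$ be a projective module of rank $N$ over a commutative ring $K$, and let $X$ be an endomorphism of $\mathcal E$. Then $(\mathcal E,X)$ defines a homology theory for all colored annular links, computed by complexes on which the centralizer group scheme of $X$ acts.*

*For $\mathcal E=K[x]/P(x)$, with $P$ monic of degree $N$ and $X=x$, this is the planar $\mathfrak{gl}_N$ homology deformed by $P$. For nilpotent $X$ over a field, its total dimension weakly decreases as the Jordan type increases in dominance order.*

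*Proof.* Pull the complex back along the map $\operatorname{Spec}K\to\mathfrak{gl}_N/G$ classified by $(\mathcal E,X)$. The identification with planar homology is Theorem 1.1(c). The last statement follows from upper semicontinuity of fiber cohomology and the closure order on nilpotent orbits. ∎
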